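\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate,a4wide}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\wh}{\widehat}
\newcommand{\Schw}{\mathscr S}

\begin{document}

\title[Embeddings between weighted Besov and Triebel--Lizorkin spaces]{A complete characterization of the embeddings between weighted Besov and Triebel--Lizorkin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

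\begin{abstract}
We determine all continuous embeddings between Besov and Triebel--Lizorkin spaces on $\R^d$ with two $A_\infty$-weights, for all parameters and with values in any Banach space. Whenever smoothness is lost, the space $F^s_{p,q}$ behaves on either side of the embedding exactly like $B^s_{p,p}$. This principle fails for doubling weights. For these we give a second characterization, in terms of Wolff potentials.
\end{abstract}
\maketitle

\section{Introduction}

Sobolev embeddings with two weights are a basic tool for degenerate elliptic equations and for evolution equations with rough data. In the second application the functions take values in a Banach space. Without weights it is known exactly when one Besov or Triebel--Lizorkin space embeds into another, see Sickel and Triebel \cite{SiTr}. The limiting embeddings between the two scales are due to Jawerth \cite{Jaw} and Franke \cite{Fra}.

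For weights in Muckenhoupt's class $A_\infty$, Haroske and Skrzypczak \cite[Proposition 2.1]{HS} characterized the embeddings between two scalar Besov spaces. Meyries and Veraar \cite[Theorems 1.1 and 1.2]{MV12} treated vector-valued spaces with power weights. Their theorem on $F^{s_0}_{p_0,q_0}\hookrightarrow F^{s_1}_{p_1,q_1}$ requires $p_0\le p_1$, and they asked what happens for $p_1<p_0$ \cite[Remark 1.7]{MV12}.

The closest earlier work is their sequel \cite{MV14}. It characterizes this embedding for scalar spaces with $A_\infty$-weights when $s_0>s_1$ and $p_0\le p_1$. For $p_0>1$ and $w_i\in A_{p_i}$ it also contains vector-valued versions, and Jawerth--Franke embeddings when $p_0<p_1$. The condition there is a supremum over cubes. Conditions of this type have since been used on metric spaces \cite{HHL}, for matrix weights \cite{BCHYY,BYYZ}, and for fractional Poincar\'e--Sobolev inequalities \cite{LW}. For power weights there are further results of Drihem \cite{Dri15,Dri16}, obtained through Herz spaces.

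In this paper we remove the restrictions on the parameters, and we treat all four combinations of Besov and Triebel--Lizorkin spaces.

\medskip

We use the following notation throughout. Let $X\ne\{0\}$ be a complex Banach space. For $i=0,1$ let $s_i\in\R$, let $p_i,q_i\in(0,\infty]$, and let $w_i$ be a weight. Let $E_i$ be one of the following two spaces (see Section \ref{sec:spaces}), and define $u_i$ accordingly:
\[
E_i=B^{s_i}_{p_i,q_i}(\R^d,w_i;X),\quad u_i=q_i,\qquad\text{or}\qquad
E_i=F^{s_i}_{p_i,q_i}(\R^d,w_i;X),\quad u_i=p_i<\infty .
\]
Let $\cD_j=\{2^{-j}(m+[0,1)^d):m\in\Z^d\}$ and $\cD=\bigcup_{j\ge0}\cD_j$, and write $j(Q)=j$ for $Q\in\cD_j$. Put
\begin{equation}\label{eq:c}
c_Q=2^{-j(Q)(s_0-s_1)}\frac{w_1(Q)^{1/p_1}}{w_0(Q)^{1/p_0}},\qquad
\frac1r=\Big(\frac1{p_1}-\frac1{p_0}\Big)_+,\qquad
\frac1t=\Big(\frac1{u_1}-\frac1{u_0}\Big)_+ .
\end{equation}
The quasi-norm of $\ell^t(\ell^r)$ takes the $\ell^r$-norm over each $\cD_j$, and then the $\ell^t$-norm over $j$. Our main result is the following.

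\begin{theorem}\label{thm:main}
Let $w_0,w_1\in A_\infty$. The following assertions are equivalent:
\begin{enumerate}[(1)]
\item There is a continuous embedding $E_0\hookrightarrow E_1$.
\item Either
\begin{equation}\label{cond:strict}
s_0>s_1\qquad\text{and}\qquad \|c\|_{\ell^t(\ell^r)}<\infty,
\end{equation}
or
\begin{equation}\label{cond:equal}
\begin{gathered}
s_0=s_1,\qquad L^{p_0}(w_0)\hookrightarrow L^{p_1}(w_1),\qquad q_0\le q_1,\\
\text{and in addition}\quad q_0\le p_0\ \text{ in the case } B\hookrightarrow F,\qquad p_1\le q_1\ \text{ in the case } F\hookrightarrow B.
\end{gathered}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:main}\
\begin{enumerate}[(i)]
\item For $s_0>s_1$ the theorem says that $F^s_{p,q}$ may be replaced by $B^s_{p,p}$ on either side. In particular, for $s_0>s_1$, $p_1<p_0$ and any $q_0,q_1$, one has $F^{s_0}_{p_0,q_0}(\R^d,w_0;X)\hookrightarrow F^{s_1}_{p_1,q_1}(\R^d,w_1;X)$ if and only if
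\[
\sum_{Q\in\cD}\Big(2^{-j(Q)(s_0-s_1)}\frac{w_1(Q)^{1/p_1}}{w_0(Q)^{1/p_0}}\Big)^{\frac{p_0p_1}{p_0-p_1}}<\infty .
\]
\item In the scalar case, the theorem reduces to the result of \cite{HS} for $B\hookrightarrow B$. It reduces to \cite[Theorem 1.2]{MV14} for $F\hookrightarrow F$ with $s_0>s_1$ and $p_0\le p_1$.
\item If $s_0>s_1$, $p_0\le p_1<\infty$ and $c$ is bounded, we obtain the Jawerth--Franke embeddings $B^{s_0}_{p_0,p_1}\hookrightarrow F^{s_1}_{p_1,q}$ and $F^{s_0}_{p_0,q}\hookrightarrow B^{s_1}_{p_1,p_0}$ for all $A_\infty$-weights. This was left open in \cite[Section 3.3]{MV14}, see also \cite[Remark 6.6]{MV12}.
\item By H\"older's inequality and its converse, the embedding of Lebesgue spaces in \eqref{cond:equal} holds if and only if $p_1\le p_0$ and $w_1^{1/p_1}w_0^{-1/p_0}\in L^r(\R^d)$.
\end{enumerate}
\end{remark}

The spaces also have a good theory for weights that are merely doubling, see Bownik \cite{Bow}. Theorem \ref{thm:main} is false in this generality (Proposition \ref{prop:example}), and our second result says what replaces it. For $p_1\le p_0<\infty$ put
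\[
n_Q=2^{-j(Q)(s_0-s_1)}\Big(\frac{w_1(Q)}{w_0(Q)}\Big)^{1/p_0},\qquad
\frac1v=\Big(\frac1{q_1}-\frac1{p_0}\Big)_+,\qquad \frac1z=\Big|\frac1{q_0}-\frac1{p_0}\Big| .
\]
For a nonnegative family $\nu=(\nu_Q)_{Q\in\cD}$ define
\[
\cW(\nu)=\begin{cases}
\big\|(\nu_Q\one_Q)_{Q\in\cD}\big\|_{L^r(w_1;\ell^v)}&\text{if }p_1<p_0,\\[2pt]
\sup_{Q}\nu_Q&\text{if }p_1=p_0\le q_1,\\[2pt]
\sup_{R}\Big(\frac1{w_1(R)}\sum_{Q\subseteq R}\nu_Q^v\,w_1(Q)\Big)^{1/v}&\text{if }p_1=p_0>q_1.
\end{cases}
\]
A sequence $\beta=(\beta_j)$ is identified with the family $(\beta_{j(Q)})_{Q\in\cD}$.

\begin{theorem}\label{thm:doubling}
Let $w_0,w_1$ be doubling weights.
\begin{enumerate}[(a)]
\item If $E_1$ is a Besov space, or $p_0<p_1$, or $s_0\le s_1$, then the equivalence in Theorem \ref{thm:main} holds.
\item Let $E_1$ be a Triebel--Lizorkin space, $p_1\le p_0$ and $s_0>s_1$. Then $E_0\hookrightarrow E_1$ if and only if $p_0<\infty$ and
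\begin{align}
&\cW(n)<\infty&&\text{if $E_0$ is an $F$-space},\label{cond:W1}\\
&\sup\{\cW(\beta n):\beta\ge0,\ \|\beta\|_{\ell^z}\le1\}<\infty&&\text{if $E_0$ is a $B$-space and }q_0\le p_0,\label{cond:W2}\\
&\cW(n/\beta)<\infty\text{ for some strictly positive }\beta\in\ell^z&&\text{if $E_0$ is a $B$-space and }q_0>p_0.\label{cond:W3}
\end{align}
\end{enumerate}
\end{theorem}

So for $s_0>s_1$ the microscopic parameter of a Triebel--Lizorkin source space never matters, while that of a target space can. For $w_0=1$, $q_1=1<p_0$ and $p_1<p_0$, condition \eqref{cond:W1} is a dyadic form of the Wolff potential condition of Cascante, Ortega and Verbitsky \cite{COV}. Conditions \eqref{cond:W2} and \eqref{cond:W3} are less explicit than the others, since they involve an auxiliary sequence.

The proofs reduce the embedding to the boundedness of multiplication by $c$ between sequence spaces, in the manner of Frazier and Jawerth \cite{FJ}. For $p_0<p_1$ we use a weighted discrete Jawerth--Franke inequality. As in Vyb\'{\i}ral's unweighted proof \cite{Vyb}, one half of it follows from the other by duality.

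The main case is $p_1\le p_0$. Here we single out the cubes at which the ratio $w_1(Q)/w_0(Q)$, damped by half of the gain in smoothness, sets a new record. These cubes form a Carleson family, and on such a family the microscopic parameter is invisible. The other half of the gain makes the remaining cubes contribute a geometric series. This is a variant of the classical method of principal cubes. We also use Verbitsky's description of multipliers between discrete Littlewood--Paley spaces \cite{Ver,CV}. For positive dyadic operators under an $A_\infty$-assumption, related integral conditions are given in \cite{HV}.

\medskip

For power weights the result takes the following form.

\begin{corollary}\label{cor:power}
Let $w_i(x)=|x|^{\gamma_i}$ with $\gamma_i>-d$, and assume $(p_0,\frac{\gamma_0}{p_0})\ne(p_1,\frac{\gamma_1}{p_1})$. Then $E_0\hookrightarrow E_1$ if and only if
\begin{equation}\label{cond:power}
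\frac{\gamma_1}{p_1}\le\frac{\gamma_0}{p_0},\qquad \frac{d+\gamma_1}{p_1}<\frac{d+\gamma_0}{p_0},\qquad s_0-\frac{d+\gamma_0}{p_0}\ge s_1-\frac{d+\gamma_1}{p_1},
\end{equation}
and the last inequality is strict in case $u_0>u_1$.
\end{corollary}

This answers the question in \cite[Remark 1.7]{MV12}: for $p_1<p_0$ there is no limiting embedding between Triebel--Lizorkin spaces, whatever $q_0$ and $q_1$ are. In the scalar case the corollary overlaps substantially with \cite{Dri15,Dri16}. For Bessel-potential and Sobolev spaces we obtain the following extension of \cite[Theorem 1.3]{MV14}.

\begin{corollary}\label{cor:HW}
Let $s_0>s_1$. Theorem \ref{thm:main} remains true if, for one or both indices $i$, one has $1<p_i<\infty$, $w_i\in A_{p_i}$ and $u_i=p_i$, and $E_i$ is $H^{s_i,p_i}(\R^d,w_i;X)$ or, for $s_i\in\N_0$, $W^{s_i,p_i}(\R^d,w_i;X)$.
\end{corollary}

Both theorems also hold for homogeneous spaces (Proposition \ref{prop:hom}), which addresses \cite[Remark 1.10]{MV12}. As in \cite{MV12}, we do not consider $F$-spaces with $p=\infty$.

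\medskip
\textbf{Outline.} Section 2 collects facts on weights and maximal functions. Section 3 contains the reduction to sequence spaces and the estimates for these. Theorem \ref{thm:main} is proved in Section 4 and Theorem \ref{thm:doubling} in Section 5. Section 6 treats the corollaries and the homogeneous spaces.

\medskip
\textbf{Notations.} The letters $P,Q,R$ denote cubes in $\cD$. All families indexed by $\cD$ are nonnegative, and they are multiplied entrywise. We set $1/\infty=0$, $L^p(w)=L^p(\R^d,w\,dx)$ and $w(U)=\int_Uw\,dx$. Constants $C$ may depend on the fixed parameters and weights, and $a\eqsim b$ means $C^{-1}a\le b\le Ca$.

\section{Preliminaries}

\subsection{Weights}
A weight is a locally integrable function which is positive almost everywhere. It is \emph{doubling} if $w(B(x,2\rho))\le Cw(B(x,\rho))$ for all balls. In this case there are $D,\varepsilon>0$ such that
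\begin{align}
w(B(x,\tau\rho))&\le C\tau^Dw(B(x,\rho)),&&\tau\ge1,\label{eq:doubling}\\
w(Q)&\le2^{-\varepsilon(j(Q)-j(R))}w(R),&&Q\subseteq R.\label{eq:RD}
\end{align}
The second estimate holds because each dyadic child of a cube carries a fixed fraction of its mass. It is valid for dyadic cubes of all sizes, so $w(\R^d)=\infty$.

Every $w\in A_\infty$ is doubling. Moreover, there are $a,b>0$ such that $C^{-1}(|U|/|R|)^{a}\le w(U)/w(R)\le C(|U|/|R|)^{b}$ for all measurable $U\subseteq R$, see \cite[Chapter 9]{Gra}. Hence for $w_0,w_1\in A_\infty$ there is $\kappa>0$ with
\begin{equation}\label{eq:comp}
\frac{w_1(U)}{w_1(R)}\le C\Big(\frac{w_0(U)}{w_0(R)}\Big)^\kappa,\qquad U\subseteq R .
\end{equation}

Let $\Lambda\ge1$. A collection $\cS\subseteq\cD$ is \emph{$(w,\Lambda)$-Carleson} if $\sum_{Q\in\cS,\,Q\subseteq R}w(Q)\le\Lambda w(R)$ for all $R$. We recall the Carleson embedding: if $\sum_{Q\subseteq R}\theta_Qw(Q)\le Kw(R)$ for all $R$, then
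\begin{equation}\label{eq:CE}
\sum_Qa_Q\theta_Qw(Q)\le K\int\sup_Q(a_Q\one_Q)\,w\,dx .
\end{equation}
To see this for finitely supported $a$, sum the hypothesis over the maximal cubes with $a_R>\tau$ and integrate in $\tau$.

\subsection{Maximal functions}
When the weight is clear, we write $\langle g\rangle_Q=w(Q)^{-1}\int_Qg\,w\,dx$. The dyadic maximal operator $M^{\cD}_wg=\sup_Q\langle|g|\rangle_Q\one_Q$ is bounded on $L^p(w)$ for $p>1$. Let $M_w$ be the centered maximal operator with respect to the measure $w\,dx$. If $w$ is doubling, then $M_w$ is bounded on $L^p(w)$ for $1<p\le\infty$, and on $L^p(w;\ell^q)$ for $1<p<\infty$ and $1<q\le\infty$. The latter is the Fefferman--Stein inequality for doubling measures, see \cite{GLY}.

We need Peetre's maximal estimate in the following form. The proof is the classical one \cite[Section 1.3.1]{Tri}.

\begin{lemma}\label{lem:Peetre}
Let $w$ be doubling and $a>0$. If $f\in\Schw'(\R^d;X)$ and $\wh f$ is supported in $\{|\xi|\le2^{j+1}\}$, then
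\[
\|f(y)\|\le C(1+2^j|x-y|)^{D/a}\big(M_w\|f\|^a(x)\big)^{1/a},\qquad x,y\in\R^d,
\]
where $C$ does not depend on $f$ and $j$.
\end{lemma}

\begin{proof}
Dilations preserve \eqref{eq:doubling}, so let $j=0$ and fix $x$. Suppose first that $f$ is bounded, with spectrum in $\{|\xi|\le3\}$. Then $K=\sup_y\|f(y)\|(1+|x-y|)^{-D/a}$ is finite. Since $f=\psi*f$ for a fixed $\psi\in\Schw(\R^d)$, we have $\|\nabla f(y)\|\le CK(1+|x-y|)^{D/a}$. Thus for $0<\rho\le1$,
\[
\|f(y)\|\le\inf_{B(y,\rho)}\|f\|+C\rho K(1+|x-y|)^{D/a}.
\]
By \eqref{eq:doubling},
\[
\inf_{B(y,\rho)}\|f\|^a\le\frac{w(B(x,1+|x-y|))}{w(B(y,\rho))}M_w\|f\|^a(x)\le C\rho^{-D}(1+|x-y|)^DM_w\|f\|^a(x).
\]
So $K\le C\rho^{-D/a}(M_w\|f\|^a(x))^{1/a}+C\rho K$, and the claim follows by fixing $\rho$ small.

In general $f$ is a smooth function of polynomial growth. Take $\phi\in\Schw(\R^d)$ with $|\phi|\le1=\phi(0)$ and spectrum in the unit ball. Apply the above to $\phi(\cdot/k)f$ and let $k\to\infty$.
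\end{proof}

\section{Weighted function spaces and their discretization}\label{sec:spaces}

\subsection{Besov and Triebel--Lizorkin spaces}
Fix $\varphi\in\Schw(\R^d)$ with $0\le\wh\varphi\le1$, $\wh\varphi=1$ on $\{|\xi|\le1\}$ and $\wh\varphi=0$ on $\{|\xi|\ge\frac32\}$. Let $S_0$ be the Fourier multiplier with symbol $\wh\varphi$. For $j\ge1$ let $S_j$ have the symbol $\wh\varphi(2^{-j}\cdot)-\wh\varphi(2^{-j+1}\cdot)$. The spaces $B^s_{p,q}(\R^d,w;X)$ and $F^s_{p,q}(\R^d,w;X)$ consist of those $f\in\Schw'(\R^d;X)$ for which
\[
\big\|(2^{js}\|S_jf\|)_{j\ge0}\big\|_{\ell^q(L^p(w))}\qquad\text{or}\qquad \big\|(2^{js}\|S_jf\|)_{j\ge0}\big\|_{L^p(w;\ell^q)},
\]
respectively, is finite. Our proofs work for every choice of $\varphi$.

\subsection{Reduction to sequence spaces}
For a family $\lambda=(\lambda_Q)$ put $g_j=\sum_{Q\in\cD_j}\lambda_Q\one_Q$. Let $[\lambda]_i$ be the quasi-norm of $(2^{js_i}g_j)_j$ in $\ell^{q_i}(L^{p_i}(w_i))$ if $E_i$ is a $B$-space, and in $L^{p_i}(w_i;\ell^{q_i})$ if $E_i$ is an $F$-space.

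It is convenient to normalize these quantities. For $p<\infty$ define
\[
\|\alpha\|_{f_{p,q}(w)}=\big\|(\alpha_Qw(Q)^{-1/p}\one_Q)_{Q\in\cD}\big\|_{L^p(w;\ell^q)},
\]
so that $f_{p,p}(w)=\ell^p$. Let $e_i=\ell^{q_i}(\ell^{p_i})$ if $E_i$ is a $B$-space, and $e_i=f_{p_i,q_i}(w_i)$ if $E_i$ is an $F$-space. With $\alpha_Q=2^{j(Q)s_0}w_0(Q)^{1/p_0}\lambda_Q$ we have $[\lambda]_0=\|\alpha\|_{e_0}$ and $[\lambda]_1=\|c\alpha\|_{e_1}$. Therefore the following two estimates are the same:
\begin{align}
[\lambda]_1&\le C[\lambda]_0&&\text{for all }\lambda,\label{eq:lambda}\\
\|c\alpha\|_{e_1}&\le C\|\alpha\|_{e_0}&&\text{for all }\alpha.\label{eq:mult}
\end{align}
By monotone convergence, these estimates and the similar ones below need only be checked for finitely supported families.

\begin{proposition}\label{prop:discrete}
Let $w_0,w_1$ be doubling. Then $E_0\hookrightarrow E_1$ if and only if \eqref{eq:lambda} holds.
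\end{proposition}

\begin{proof}
Fix $0<a<\min\{p_0,q_0\}$. Assume \eqref{eq:lambda}. For $f\in E_0$ and $Q\in\cD_j$ put $\lambda_Q=\sup_Q\|S_jf\|$. Lemma \ref{lem:Peetre} gives
\[
\|S_jf\|\le g_j\le C(M_{w_0}\|S_jf\|^a)^{1/a}.
\]
By the maximal inequalities, $\|f\|_{E_1}\le[\lambda]_1\le C[\lambda]_0\le C\|f\|_{E_0}$.

Conversely, assume the embedding and let $\lambda$ be finitely supported. Choose $\eta\in\Schw(\R^d)$ with $\eta\ge0$, $\eta\ge1$ on $[0,1]^d$, and spectrum in $\{|\xi|\le\frac18\}$. For instance, $2|\phi(\cdot/k)|^2$ with $\phi$ as above and $k$ large will do. Fix $\xi_0\in\R^d$ with $|\xi_0|=\frac78$ and a unit vector $\mathbf x\in X$. Writing $Q=x_Q+2^{-j}[0,1)^d$, set
\[
f_j(x)=e^{i2^j\xi_0\cdot x}\sum_{Q\in\cD_j}\lambda_Q\,\eta(2^j(x-x_Q))\,\mathbf x,\qquad f=\sum_jf_j .
\]
The spectrum of $f_j$ lies in $\{\frac342^j\le|\xi|\le2^j\}$. There the symbol of $S_j$ equals $1$ and all other symbols vanish. Hence $S_jf=f_j$.

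Clearly $\|f_j\|\ge g_j$. By \eqref{eq:doubling}, $\lambda_Q^a\le C(1+2^j|x-x_Q|)^DM_{w_0}(g_j^a)(x)$ for $Q\in\cD_j$ and all $x$. The rapid decay of $\eta$ then gives $\|f_j\|\le C(M_{w_0}g_j^a)^{1/a}$. Thus $[\lambda]_1\le\|f\|_{E_1}\le C\|f\|_{E_0}\le C[\lambda]_0$.
\end{proof}

\subsection{Estimates for the sequence spaces}
Put $b_i=\ell^{u_i}(\ell^{p_i})$. So $b_i=e_i$ for a $B$-space and $b_i=\ell^{p_i}$ for an $F$-space. Applying H\"older's inequality and its converse twice, we get for every family $\nu$
\begin{equation}\label{eq:Holder}
\sup\{\|\nu\alpha\|_{b_1}:\|\alpha\|_{b_0}\le1\}=\|\nu\|_{\ell^t(\ell^r)}.
\end{equation}
The next lemma is due to Verbitsky \cite{Ver}, see also \cite{CV}. We include a short proof.

\begin{lemma}\label{lem:Ver}
Let $p_1\le p_0<\infty$. For any family $\nu$, the least constant $N$ in
\[
\big\|(\nu_Qw_1(Q)^{1/r}\alpha_Q)_Q\big\|_{f_{p_1,q_1}(w_1)}\le N\|\alpha\|_{\ell^{p_0}}
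\]
satisfies $N\eqsim\cW(\nu)$, with constants depending only on the exponents.
\end{lemma}

\begin{proof}
Write $w=w_1$, $q=q_1$ and $a_Q=\alpha_Qw(Q)^{-1/p_0}$. The inequality becomes
\[
\|(\nu_Qa_Q\one_Q)_Q\|_{L^{p_1}(w;\ell^q)}\le N\|(a_Q\one_Q)_Q\|_{L^{p_0}(w;\ell^{p_0})}.
\]
We may assume that $\nu$ is finitely supported and nonzero.

\emph{Case 1:} $p_1<p_0$. H\"older's inequality gives $N\le\cW(\nu)$. Let $G=\|(\nu_Q\one_Q)_Q\|_{\ell^v}$. We construct $a$ such that, pointwise,
\begin{equation}\label{eq:test}
\sum_Qa_Q^{p_0}\one_Q\le CG^r,\qquad \|(\nu_Qa_Q\one_Q)_Q\|_{\ell^q}\ge C^{-1}G^{r/p_1}.
\end{equation}
Then $\cW(\nu)^{r/p_1}\le CN\cW(\nu)^{r/p_0}$, that is, $\cW(\nu)\le CN$.

If $v=\infty$, select the cubes $Q$ with $\nu_Q>0$ and $\lfloor\log_2\nu_Q\rfloor>\lfloor\log_2\nu_R\rfloor$ for all $R\supsetneq Q$. Put $a_Q=\nu_Q^{r/p_0}$ for these, and $a_Q=0$ otherwise. On the selected cubes containing a given point, the values $\nu_Q$ lie in distinct intervals $[2^k,2^{k+1})$, and the largest is at least $G/2$. Since $1+r/p_0=r/p_1$, this gives \eqref{eq:test}.

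If $v<\infty$, let $G_Q=(\sum_{R\supseteq Q}\nu_R^v)^{1/v}$. Define $a_Q^{p_0}=\nu_Q^vG_Q^{r-v}$, with $a_Q=0$ if $\nu_Q=0$. Then $(\nu_Qa_Q)^q=\nu_Q^vG_Q^{qr/p_1-v}$. Both parts of \eqref{eq:test} follow from the elementary relation
\[
\sum_kh_k(h_1+\dots+h_k)^{\gamma-1}\eqsim\Big(\sum_kh_k\Big)^\gamma,\qquad h_k>0,\ \gamma>0 .
\]

\emph{Case 2:} $p_1=p_0=p$. If $q\ge p$, then clearly $N=\sup_Q\nu_Q$. Let $q<p$, and note that $(p/q)'=v/q$. For $g\ge0$ of norm one in $L^{v/q}(w)$, H\"older's inequality and \eqref{eq:CE} give
\[
\sum_Q(\nu_Qa_Q)^q\langle g\rangle_Qw(Q)\le\|\alpha\|_{\ell^p}^q\Big(\sum_Q\nu_Q^v\langle g\rangle_Q^{v/q}w(Q)\Big)^{q/v}\le\|\alpha\|_{\ell^p}^q\,\cW(\nu)^q\,\|M_w^{\cD}g\|_{L^{v/q}(w)}.
\]
By duality, $N\le C\cW(\nu)$. Conversely, fix $R$ and let $\Sigma=\sum_{Q\subseteq R}\nu_Q^vw(Q)$. Take $a_Q=\nu_Q^{v/p}$ for $Q\subseteq R$, and $a_Q=0$ otherwise. Then
\[
\Sigma=\int_R\sum_Q(\nu_Qa_Q)^q\one_Q\,w\,dx\le w(R)^{q/v}N^q\Sigma^{q/p},
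\]
so $\Sigma\le N^vw(R)$.
\end{proof}

\begin{lemma}\label{lem:Carleson}
Let $0<p<\infty$ and $0<q\le\infty$. If $\alpha$ is supported in a $(w,\Lambda)$-Carleson collection $\cS$, then
\[
\Lambda^{-1/p}\|\alpha\|_{\ell^p}\le\|\alpha\|_{f_{p,q}(w)}\le C\Lambda^{1/q}\|\alpha\|_{\ell^p}.
\]
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{eq:CE} with $\theta=\one_{\cS}$ and $a_Q=\alpha_Q^p/w(Q)$. The second follows from Lemma \ref{lem:Ver} with $p_0=p_1=p$ and $\nu=\one_{\cS}$.
\end{proof}

The following is the discrete Jawerth--Franke inequality.

\begin{lemma}\label{lem:JF}
Let $w$ satisfy \eqref{eq:RD}, and let $0<p_-<p<p_+\le\infty$ and $0<q\le\infty$. Then
\[
C^{-1}\|\alpha\|_{\ell^p(\ell^{p_+})}\le\|\alpha\|_{f_{p,q}(w)}\le C\|\alpha\|_{\ell^p(\ell^{p_-})}.
\]
\end{lemma}

\begin{proof}
Let $\alpha$ be finitely supported. For the first inequality we may take $q=\infty$. Put $a_Q=\alpha_Q^p/w(Q)$ and $\gamma=p_+/p>1$. By \eqref{eq:RD}, every $R$ satisfies
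\[
\sum_{j\ge j(R)}\big\|(w(Q))_{Q\in\cD_j,\,Q\subseteq R}\big\|_{\ell^\gamma}\le\sum_{k\ge0}\big(2^{-\varepsilon k}w(R)\big)^{1-1/\gamma}w(R)^{1/\gamma}\le Cw(R).
\]
Write $a_Q=\int_0^\infty\one_{\{a_Q>\tau\}}\,d\tau$, and let $\mathcal M_\tau$ be the set of maximal cubes with $a_R>\tau$. Minkowski's inequality in $\ell^\gamma$ yields
\[
\|\alpha\|_{\ell^p(\ell^{p_+})}^p=\sum_j\big\|(a_Qw(Q))_{Q\in\cD_j}\big\|_{\ell^\gamma}\le C\int_0^\infty\sum_{R\in\mathcal M_\tau}w(R)\,d\tau=C\|\alpha\|^p_{f_{p,\infty}(w)}.
\]

For the second inequality we may assume $q<p_-$. Let $\mu=(p/q)'$ and $\mu_+=(p_-/q)'>\mu$. For $g\ge0$ of norm one in $L^\mu(w)$, put $y_Q=w(Q)^{1/\mu}\langle g\rangle_Q$. Then
\[
\int\sum_Q\alpha_Q^qw(Q)^{-q/p}\one_Q\,g\,w\,dx=\sum_Q\alpha_Q^qy_Q\le\|\alpha\|^q_{\ell^p(\ell^{p_-})}\|y\|_{\ell^\mu(\ell^{\mu_+})}.
\]
By the first inequality, the last factor is at most $C\|y\|_{f_{\mu,\infty}(w)}=C\|M^{\cD}_wg\|_{L^\mu(w)}\le C$. Duality finishes the proof.
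\end{proof}

\section{Embeddings for Muckenhoupt weights -- Proof of Theorem \ref{thm:main}}\label{sec:main}

In this section $w_0$ and $w_1$ are doubling. We use \eqref{eq:comp} only when $E_1$ is an $F$-space, $p_1\le p_0$ and $s_0>s_1$. Thus we prove Theorem \ref{thm:doubling}(a) at the same time. By Proposition \ref{prop:discrete}, the task is to characterize \eqref{eq:lambda}, or equivalently \eqref{eq:mult}.

Call $\cS\subseteq\cD$ \emph{$\Lambda$-admissible} if it is $(w_i,\Lambda)$-Carleson for each $i$ such that $E_i$ is an $F$-space. By Lemma \ref{lem:Carleson} there is $L\ge0$, depending only on the exponents, such that
\begin{equation}\label{eq:adm}
C^{-1}\Lambda^{-L}\|\alpha\|_{b_i}\le\|\alpha\|_{e_i}\le C\Lambda^L\|\alpha\|_{b_i},\qquad i=0,1,
\end{equation}
whenever $\alpha$ is supported in a $\Lambda$-admissible collection.

\subsection{Record cubes}\label{sub:record}
Let $\delta=s_0-s_1>0$, $p_1\le p_0$ and $p_1<\infty$. Define
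\begin{equation}\label{eq:sigma}
\sigma_Q=2^{-j(Q)\delta/2}\Big(\frac{w_1(Q)}{w_0(Q)}\Big)^{1/p_1},\qquad\text{so that}\qquad c_Q=2^{-j(Q)\delta/2}\sigma_Q\,w_0(Q)^{1/r}.
\end{equation}
Call $Q$ a \emph{record cube} if $\sigma_Q\ge\sigma_R$ for all $R\supseteq Q$. Let $\pi(Q)$ be the smallest of the cubes $R\supseteq Q$ at which $\sigma_R$ is maximal. Then $\pi(Q)$ is a record cube and $\sigma_Q\le\sigma_{\pi(Q)}$. The sets
\[
\cS_k=\{Q\in\cD:j(Q)-j(\pi(Q))=k\},\qquad k\ge0,
\]
partition $\cD$, and $\cS_0$ is the set of record cubes. For a fixed $P$, the cubes $Q\in\cS_k$ with $\pi(Q)=P$ are disjoint subcubes of $P$.

\begin{lemma}\label{lem:record}
For all $k\ge0$ the following hold.
\begin{enumerate}[(1)]
\item $\cS_k$ is $(w_0,C(k+1))$-Carleson. If \eqref{eq:comp} holds, it is also $(w_1,C(k+1))$-Carleson.
\item $\|c\one_{\cS_k}\|_{\ell^t(\ell^r)}\le2^{-k\delta/2}\|c\one_{\cS_0}\|_{\ell^t(\ell^r)}$.
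\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $R$, and let $U_m$ be the union of the record cubes $Q\subseteq R$ with $j(Q)=j(R)+m$. For each of these we have $\sigma_Q\ge\sigma_R$, which means
\[
\frac{w_0(Q)}{w_0(R)}\le2^{-m\delta p_1/2}\,\frac{w_1(Q)}{w_1(R)}.
\]
Summing over these disjoint cubes gives $w_0(U_m)\le2^{-m\delta p_1/2}w_0(R)$. Under \eqref{eq:comp} it follows that $w_1(U_m)\le C2^{-m\kappa\delta p_1/2}w_1(R)$. Summation over $m$ proves the case $k=0$.

Now let $Q\in\cS_k$ and $Q\subseteq R$. Either $j(R)\le j(Q)<j(R)+k$, or $\pi(Q)\subseteq R$. So for either weight
\[
\sum_{Q\in\cS_k,\,Q\subseteq R}w_i(Q)\le k\,w_i(R)+\sum_{P\in\cS_0,\,P\subseteq R}w_i(P),
\]
and the general case follows.

(2) If $Q\in\cS_k$ and $P=\pi(Q)$, then \eqref{eq:sigma} gives $c_Q\le2^{-k\delta/2}c_P\,(w_0(Q)/w_0(P))^{1/r}$. Hence
\[
\|(c_Q)_{Q\in\cS_k\cap\cD_j}\|_{\ell^r}\le2^{-k\delta/2}\|(c_P)_{P\in\cS_0\cap\cD_{j-k}}\|_{\ell^r}.
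\]
Take the $\ell^t$-norm in $j$.
\end{proof}

Under the assumptions of this section, $\cS_k$ is therefore $C(k+1)$-admissible.

\subsection{Sufficient conditions}

\begin{proof}[Proof of Theorem \ref{thm:main}, $(2)\Rightarrow(1)$]\

\emph{Case 1:} \eqref{cond:equal} holds. Then
\[
\ell^{q_0}(L^{p_0}(w_0))\hookrightarrow\ell^{q_1}(L^{p_1}(w_1))\qquad\text{and}\qquad L^{p_0}(w_0;\ell^{q_0})\hookrightarrow L^{p_1}(w_1;\ell^{q_1}).
\]
By Minkowski's inequality, $\ell^{q_0}(L^{p_0}(w_0))\hookrightarrow L^{p_0}(w_0;\ell^{q_0})$ if $q_0\le p_0$, and $L^{p_1}(w_1;\ell^{q_1})\hookrightarrow\ell^{q_1}(L^{p_1}(w_1))$ if $p_1\le q_1$. This gives \eqref{eq:lambda} for all four combinations.

\emph{Case 2:} \eqref{cond:strict} holds and $p_0<p_1$. Then $r=\infty$. Choose $p\in(p_0,p_1)$. We have $e_0\hookrightarrow\ell^{u_0}(\ell^p)$ and $\ell^{u_1}(\ell^p)\hookrightarrow e_1$. For a $B$-space this is trivial, and for an $F$-space it is Lemma \ref{lem:JF}. By H\"older's inequality,
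\[
\|c\alpha\|_{e_1}\le C\|c\alpha\|_{\ell^{u_1}(\ell^p)}\le C\|c\|_{\ell^t(\ell^\infty)}\|\alpha\|_{\ell^{u_0}(\ell^p)}\le C\|\alpha\|_{e_0}.
\]

\emph{Case 3:} \eqref{cond:strict} holds and $p_1\le p_0$. If $p_1=\infty$, both spaces are $B$-spaces and \eqref{eq:Holder} applies. Otherwise, \eqref{eq:adm}, \eqref{eq:Holder} and Lemma \ref{lem:record} give
\begin{align*}
\|c\alpha\one_{\cS_k}\|_{e_1}&\le C(k+1)^L\,\|c\one_{\cS_k}\|_{\ell^t(\ell^r)}\,\|\alpha\one_{\cS_k}\|_{b_0}\\
&\le C(k+1)^{2L}\,2^{-k\delta/2}\,\|c\|_{\ell^t(\ell^r)}\,\|\alpha\|_{e_0}.
\end{align*}
The function $\|\cdot\|_{e_1}^\varrho$ is subadditive for $\varrho=\min\{1,p_1,q_1\}$. So we can sum over $k$ and obtain \eqref{eq:mult}.
\end{proof}

\subsection{Necessary conditions}
Assume \eqref{eq:mult}. Testing it on families supported in $\cS$, we get from \eqref{eq:adm} and \eqref{eq:Holder} that
\begin{equation}\label{eq:testing}
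\|c\one_{\cS}\|_{\ell^t(\ell^r)}\le C\Lambda^{2L}\qquad\text{for every $\Lambda$-admissible }\cS .
\end{equation}
By \eqref{eq:RD}, every collection with at most one cube in each $\cD_j$ is admissible, with a uniform constant. Taking the supremum over these collections shows that
\begin{equation}\label{eq:sup}
\|c\|_{\ell^t(\ell^\infty)}<\infty .
\end{equation}
Neither \eqref{eq:testing} nor \eqref{eq:sup} uses \eqref{eq:comp}.

\begin{proof}[Proof of Theorem \ref{thm:main}, $(1)\Rightarrow(2)$]
Let $Q_0=[0,1)^d$. Testing \eqref{eq:lambda} with $g_j=\one_{Q_0}$ for a single $j$ gives $2^{js_1}\le C2^{js_0}$. Hence $s_0\ge s_1$.

\emph{Case 1:} $s_0>s_1$. If $p_0\le p_1$, then \eqref{eq:sup} is the claim. If $p_1<p_0$, then \eqref{eq:testing} applies to the record cubes, so $c\one_{\cS_0}\in\ell^t(\ell^r)$. Lemma \ref{lem:record}(2) and summation over $k$, with the exponent $\min\{1,r,t\}$, give $c\in\ell^t(\ell^r)$.

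\emph{Case 2:} $s_0=s_1$. Replacing $\lambda_Q$ by $2^{-j(Q)s_0}\lambda_Q$, we may assume $s_0=s_1=0$. The choice $g_j=\one_{Q_0}$ for $0\le j<N$ gives $N^{1/q_1}\le CN^{1/q_0}$, so $q_0\le q_1$.

Using a single level, we get $\|g\|_{L^{p_1}(w_1)}\le C\|g\|_{L^{p_0}(w_0)}$ for all dyadic step functions $g\ge0$. If $g\ge0$ is bounded with bounded support, its dyadic averages converge to $g$ almost everywhere and are bounded by $\|g\|_\infty$. So the inequality extends to such $g$, and then to all $g\ge0$ by monotone convergence.

It remains to treat the mixed cases. Let $i$ be the index of the $B$-space and let $N\in\N$. By \eqref{eq:RD} there is $J$ such that $w_i(Q)\le w_i(Q_0)/(2N)$ for all $Q\in\cD_J$ inside $Q_0$. We can group these cubes into a partition $U_1,\dots,U_N$ of $Q_0$ with
\[
\frac1{2N}\le\frac{w_i(U_k)}{w_i(Q_0)}\le\frac3{2N}.
\]
Take $g_{J+k}=\one_{U_k}$ for $1\le k\le N$. Then $[\lambda]_i\eqsim N^{1/q_i-1/p_i}$, while $[\lambda]_{1-i}$ is a positive number independent of $N$. Letting $N\to\infty$ in \eqref{eq:lambda} gives $q_0\le p_0$ if $i=0$, and $p_1\le q_1$ if $i=1$.
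\end{proof}

\section{Embeddings for doubling weights -- Proof of Theorem \ref{thm:doubling}}

Part (a) was proved in Section \ref{sec:main}. So let $E_1$ be an $F$-space, $p_1\le p_0$ and $\delta=s_0-s_1>0$. If $p_0=\infty$, testing \eqref{eq:lambda} on level $0$ would give $w_1(\R^d)<\infty$, which is impossible. Let $p_0<\infty$. Since $c_Q=n_Qw_1(Q)^{1/r}$, Lemma \ref{lem:Ver} shows that for every family $\nu$
\begin{equation}\label{eq:VerC}
\sup\{\|\nu c\alpha\|_{e_1}:\|\alpha\|_{\ell^{p_0}}\le1\}\eqsim\cW(\nu n).
\end{equation}

\subsection{Triebel--Lizorkin source spaces}

\begin{proof}[Proof of Theorem \ref{thm:doubling}(b), condition \eqref{cond:W1}]
We have $n_Q=2^{-j(Q)\delta(1-p_1/(2p_0))}\sigma_Q^{p_1/p_0}$ and $p_1\le p_0$. Hence $n_Q\le2^{-k\delta/2}n_{\pi(Q)}$ for $Q\in\cS_k$. We claim that
\begin{equation}\label{eq:Wdecay}
\cW(n\one_{\cS_k})\le(k+1)^{1/v}\,2^{-k\delta/2}\,\cW(n\one_{\cS_0}).
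\end{equation}
In the first two cases of the definition of $\cW$, this follows from $\sum_{Q\in\cS_k,\,\pi(Q)=P}\one_Q\le\one_P$. In the third case, fix $R$. The same inequality handles the cubes $Q\in\cS_k$ with $\pi(Q)\subseteq R$. The other cubes $Q\subseteq R$ of $\cS_k$ lie on $k$ levels, and each satisfies $n_Q\le2^{-k\delta/2}\cW(n\one_{\cS_0})$. This proves \eqref{eq:Wdecay}.

Assume $\cW(n)<\infty$. By Lemma \ref{lem:record}, $\cS_k$ is $(w_0,C(k+1))$-Carleson. So \eqref{eq:VerC}, \eqref{eq:Wdecay} and Lemma \ref{lem:Carleson} give
\[
\|c\alpha\one_{\cS_k}\|_{e_1}\le C\,\cW(n\one_{\cS_k})\|\alpha\one_{\cS_k}\|_{\ell^{p_0}}\le C(k+1)^{1/v+1/p_0}2^{-k\delta/2}\|\alpha\|_{e_0}.
\]
Summation over $k$ yields \eqref{eq:mult}.

Conversely, assume \eqref{eq:mult}. Lemma \ref{lem:Carleson} gives $\|c\alpha\one_{\cS_0}\|_{e_1}\le C\|\alpha\|_{\ell^{p_0}}$, so $\cW(n\one_{\cS_0})<\infty$ by \eqref{eq:VerC}. Since $\cW^\varrho$ is subadditive for $\varrho=\min\{1,r,v\}$, summing \eqref{eq:Wdecay} gives $\cW(n)<\infty$.
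\end{proof}

\subsection{Besov source spaces}
We need to replace a Carleson sequence by a Carleson collection without losing mass on any level. The device is known in combinatorial optimization as pipage rounding.

\begin{lemma}\label{lem:round}
Let $w$ satisfy \eqref{eq:RD}. Let $\theta$ be finitely supported, with $\sum_{Q\subseteq R}\theta_Qw(Q)\le w(R)$ for all $R$. Then for every family $\nu$ there is a $(w,\Lambda)$-Carleson collection $\cS$, with $\Lambda$ depending only on $\varepsilon$, such that
\[
\sum_{Q\in\cD_j}\theta_Q\nu_Q\le\sum_{Q\in\cS\cap\cD_j}\nu_Q\qquad\text{for all }j .
\]
\end{lemma}

\begin{proof}
Fix $j$. We modify numbers $y_Q\in[0,1]$, $Q\in\cD_j$, starting from $y_Q=\theta_Q$. Call $Q$ fractional if $0<y_Q<1$.

As long as some cube of $\cD$ contains two fractional cubes, choose such a cube of minimal size, and two fractional cubes $Q,Q'$ in it. Move $(y_Q,y_{Q'})$ along the line on which $y_Qw(Q)+y_{Q'}w(Q')$ is constant. Go in a direction in which $y_Q\nu_Q+y_{Q'}\nu_{Q'}$ does not decrease, until one coordinate reaches $0$ or $1$. Each step reduces the number of fractional cubes, so the process ends. Let $\cS\cap\cD_j$ consist of the cubes with $y_Q>0$ at the end. The asserted inequality is then clear.

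Fix $R$ with $j(R)\le j$. While $R$ contains two fractional cubes, each step takes place either inside or outside $R$, by minimality. So it preserves $\sum_{Q\subseteq R}y_Qw(Q)$. Afterwards, at most one value inside $R$ is fractional, and the others no longer change. By \eqref{eq:RD},
\[
\sum_{Q\in\cS\cap\cD_j,\,Q\subseteq R}w(Q)\le\sum_{Q\in\cD_j,\,Q\subseteq R}\theta_Qw(Q)+2^{-\varepsilon(j-j(R))}w(R).
\]
Summation over $j\ge j(R)$ gives the Carleson property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:doubling}(b), conditions \eqref{cond:W2} and \eqref{cond:W3}]
Here $e_0=b_0=\ell^{q_0}(\ell^{p_0})$. If $q_0\le p_0$, the unit ball of $e_0$ consists exactly of the products $\beta\alpha$ with $\|\beta\|_{\ell^z}\le1$ and $\|\alpha\|_{\ell^{p_0}}\le1$. So \eqref{eq:mult} is equivalent to \eqref{cond:W2}, by \eqref{eq:VerC}.

Let $q_0>p_0$. Condition \eqref{cond:W3} is sufficient, because
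\[
\|c\alpha\|_{e_1}\le C\,\cW(n/\beta)\|\beta\alpha\|_{\ell^{p_0}}\le C\,\cW(n/\beta)\|\beta\|_{\ell^z}\|\alpha\|_{e_0}.
\]
For the necessity, assume \eqref{eq:mult}. All families $\alpha$ below are finitely supported.

\emph{Step 1. We may assume $q_1\le p_0$.} The functional $\cW$ is the same for all $q_1\ge p_0$. So it suffices to show that \eqref{eq:mult} for some $q_1>p_0$ implies \eqref{eq:mult} for $q_1=p_0$. If $p_1=p_0$, this follows from \eqref{eq:sup} and \eqref{eq:Holder}. Let $p_1<p_0$ and put
\[
h_Q=(c_Q\alpha_Q)^{p_0}w_1(Q)^{-p_0/p_1},\qquad G=\sum_Qh_Q\one_Q,\qquad\theta_Q=\frac1{w_1(Q)}\int_Q\frac{h_Q}G\,w_1\,dx,
\]
with $\theta_Q=0$ if $h_Q=0$. Then $\sum_{Q\subseteq R}\theta_Qw_1(Q)\le w_1(R)$ for all $R$. Since $1-p_1/p_0=p_1/r<1$, Jensen's inequality gives
\[
\|c\alpha\|_{f_{p_1,p_0}(w_1)}^{p_1}=\int G^{p_1/p_0}w_1\,dx=\sum_Qh_Q^{p_1/p_0}\int_Q\Big(\frac{h_Q}G\Big)^{p_1/r}w_1\,dx\le\sum_Q(\theta_Q^{1/r}c_Q\alpha_Q)^{p_1}.
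\]
Let $\cS$ be given by Lemma \ref{lem:round} with $w=w_1$ and $\nu=c^r$. By \eqref{eq:Holder} and \eqref{eq:testing},
\[
\|c\alpha\|_{f_{p_1,p_0}(w_1)}\le\|\theta^{1/r}c\|_{\ell^t(\ell^r)}\|\alpha\|_{e_0}\le\|c\one_{\cS}\|_{\ell^t(\ell^r)}\|\alpha\|_{e_0}\le C\|\alpha\|_{e_0}.
\]

\emph{Step 2. Separation.} We use the standard convexity argument from Maurey's factorization theory. Since $p_1,q_1\le p_0$, the reverse Minkowski inequality shows that $\|c\alpha\|_{e_1}^{p_0}$ is a concave function of the family $\alpha^{p_0}$. Therefore
\[
K=\Big\{\Big(\sum_{Q\in\cD_j}\alpha_Q^{p_0}\Big)_j:\ \|c\alpha\|_{e_1}\ge1\Big\}
\]
is convex. By \eqref{eq:mult}, it is disjoint from a ball around $0$ in the real space $\ell^{q_0/p_0}$, or in the space of null sequences if $q_0=\infty$. The dual exponent is $z/p_0$. By the Hahn--Banach theorem there is $y\in\ell^{z/p_0}$ with $\sum_jy_jk_j\ge1$ for all $k\in K$.

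Put $\beta_j=(|y_j|+2^{-|j|})^{1/p_0}$. Then $\beta\in\ell^z$ is strictly positive, and by homogeneity $\|c\alpha\|_{e_1}\le\|\beta\alpha\|_{\ell^{p_0}}$ for all $\alpha$. Now \eqref{eq:VerC} gives $\cW(n/\beta)<\infty$.
\end{proof}

\subsection{A counterexample}
We show that $A_\infty$ cannot be replaced by the doubling condition in Theorem \ref{thm:main}. The weight is a stopped version of Kahane's construction of singular doubling measures \cite{Kah}.

\begin{proposition}\label{prop:example}
There are $\tau>0$ and a doubling weight $w$ on $\R$ such that, for all $0<p<\infty$ and $0<q\le\infty$,
\[
F^{\tau/p}_{p,p}(\R)\hookrightarrow F^0_{p,q}(\R,w)\qquad\text{if and only if}\qquad q\ge p .
\]
\end{proposition}

\begin{proof}
Let $h=\frac38\log\frac32+\frac18\log\frac12>0$, and fix $0<\tau<h/\log4$. We assign numbers $\omega(I)$ to the $4$-adic intervals of length at most $1$. Put $\omega(I)=1$ if $|I|=1$. Call $I$ \emph{full} if $\omega(I)>|I|^{-\tau}$. If $I$ is full, its four children get the value $\omega(I)$. Otherwise they get, from left to right,
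\[
\omega(I),\qquad\tfrac32\omega(I),\qquad\tfrac12\omega(I),\qquad\omega(I).
\]
By induction, $\omega(I)\le\frac32|I|^{-\tau}$. For $m\in\Z$, define $w=\omega(I)$ on each $4$-adic interval $I\subseteq[m,m+1)$ of length $4^{-|m|}$.

Two adjacent $4$-adic intervals of equal length descend, through outer children only, from two siblings or from two unit intervals. Passing to an outer child does not change the average of $w$. So the masses of the two intervals differ by a factor of at most $3$. Since also $w([m,m+1))=1$ for all $m$, the weight is doubling. Furthermore, $c_Q^p=n_Q^p=|Q|^{\tau-1}w(Q)$ is bounded. By Theorem \ref{thm:doubling}, the embedding holds for $q\ge p$.

Choose a random chain $[0,1)=I_0\supset I_1\supset\cdots$ by passing from $I$ to its child $I'$ with probability $\omega(I')/(4\omega(I))$. The increments of $\log\omega(I_k)$ are bounded, and they have conditional mean $h$ whenever $I_k$ is not full. Consider the event that only finitely many $I_k$ are full. On this event $k^{-1}\log\omega(I_k)\to h$ almost surely, by the strong law of large numbers for martingales. But this limit forces $I_k$ to be full for all large $k$, since $h>\tau\log4$. So the event has probability zero.

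Given $N$, we can thus choose $m\in\N$ such that, with probability at least $\frac12$, at least $N$ of $I_0,\dots,I_m$ are full. Let $\mathcal G$ consist of the full intervals in $[m,m+1)$ that have length at least $4^{-m}$ and fewer than $N$ full strict ancestors. Then $H=\sum_{I\in\mathcal G}\one_I$ satisfies $H\le N$ and $w(\{H=N\})\ge\frac12$. For $\lambda=\one_{\mathcal G}$ we obtain
\[
[\lambda]_0^p=\sum_{I\in\mathcal G}|I|^{1-\tau}\le\sum_{I\in\mathcal G}w(I)\le N,\qquad[\lambda]_1\ge2^{-1/p}N^{1/q}.
\]
Hence \eqref{eq:lambda} fails for $q<p$.
\end{proof}

\section{Power weights, Sobolev spaces and homogeneous spaces}

\begin{proof}[Proof of Corollary \ref{cor:power}]
For $Q=2^{-j}(m+[0,1)^d)$ we have $w_i(Q)\eqsim2^{-j(d+\gamma_i)}(1+|m|)^{\gamma_i}$. Hence $c_Q\eqsim2^{-j\tau}(1+|m|)^{-\mu}$, where
\[
\tau=\Big(s_0-\frac{d+\gamma_0}{p_0}\Big)-\Big(s_1-\frac{d+\gamma_1}{p_1}\Big),\qquad\mu=\frac{\gamma_0}{p_0}-\frac{\gamma_1}{p_1}.
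\]
The factor $(1+|m|)^{-\mu}$ is in $\ell^r(\Z^d)$ if and only if $\mu\ge0$ in case $p_0\le p_1$, and $\mu>d/r$ in case $p_1<p_0$. We have excluded that $p_0=p_1$ and $\mu=0$. So in both cases this is equivalent to the first two inequalities in \eqref{cond:power}.

The factor $2^{-j\tau}$ is in $\ell^t$ if and only if $\tau>0$, or $\tau=0$ and $u_0\le u_1$. Moreover, \eqref{cond:power} implies $s_0>s_1$. Finally, \eqref{cond:equal} cannot occur by Remark \ref{rem:main}(iv), since $|x|^{-\mu}\in L^r(\R^d)$ only if $r=\infty$ and $\mu=0$.
\end{proof}

Recall that $H^{s,p}(\R^d,w;X)$ carries the norm $\|(1-\Delta)^{s/2}f\|_{L^p(w;X)}$. For $s\in\N_0$, the space $W^{s,p}(\R^d,w;X)$ carries the norm $\sum_{|a|\le s}\|D^af\|_{L^p(w;X)}$.

\begin{proof}[Proof of Corollary \ref{cor:HW}]
Let $1<p<\infty$ and $w\in A_p$, and let $E$ be one of these two spaces. By \cite[Proposition 3.12]{MV12}, for every Banach space $X$,
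\[
F^s_{p,1}(\R^d,w;X)\hookrightarrow E\hookrightarrow F^s_{p,\infty}(\R^d,w;X).
\]
Condition \eqref{cond:strict} is the same for the two outer spaces.
\end{proof}

The homogeneous spaces are defined on $\Schw'(\R^d;X)$ modulo polynomials. Their quasi-norms are those of Section \ref{sec:spaces}, with the symbols $\wh\varphi(2^{-j}\cdot)-\wh\varphi(2^{-j+1}\cdot)$ for all $j\in\Z$.

\begin{proposition}\label{prop:hom}
Theorems \ref{thm:main} and \ref{thm:doubling} hold for the homogeneous spaces, provided that $j$ runs through $\Z$ in the definitions of $\cD$, $\ell^t(\ell^r)$ and $\ell^z$.
\end{proposition}

\begin{proof}
The estimates \eqref{eq:RD} and \eqref{eq:comp} hold for dyadic cubes of all sizes. The existence of a coarsest level was used only in the definition of $\pi(Q)$ in Section \ref{sub:record}. Whenever we use record cubes, we assume one of \eqref{eq:mult}, \eqref{cond:strict} and \eqref{cond:W1}. Each of these implies that $c$ is bounded, as one sees by considering a single cube. By \eqref{eq:sigma}, for $R\supseteq Q$,
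\[
\sigma_R\le2^{j(R)\delta/2}\,w_0(Q)^{-1/r}\sup_Pc_P,
\]
which tends to $0$ as $j(R)\to-\infty$. So $\sigma$ attains its maximum on the cubes containing $Q$, and $\pi(Q)$ is well defined. All other steps are unchanged.
\end{proof}

\end{document}
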